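\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\BF{\mathbb F}
\def\fp{\mathfrak p}
\def\cO{\mathcal O}
\def\cM{\mathcal M}
\def\cH{\mathcal H}
\def\sgn{\operatorname{sgn}}
\def\ord{\operatorname{ord}}
\def\lcm{\operatorname{lcm}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Balanced multisums and their recursions modulo $p$]{Balanced multisums
and their recursions modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Garoufalidis's theorem that a multisum
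of a balanced hypergeometric term has a Gevrey-1 asymptotic expansion with
algebraic growth rates and rational exponents. The original proof goes through
the Wilf--Zeilberger theorem and the arithmetic theory of $G$-functions. Ours
uses neither. It rests on one observation: modulo a prime $p$, the recursion
that shifts the term by $pv$ is a Frobenius twist of the principal symbol of
the recursion that shifts it by $v$. The other two main results of his paper
follow quickly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The asymptotics of a balanced multisum}

Our aim is an elementary proof of the main theorem of \cite{Ga1}. It has three
steps:
\begin{itemize}
\item[(a)] we read off, from the first order recursions of the summand, a
differential equation for the sum and its behavior modulo primes,
\item[(b)] we deduce from Gauss's lemma that this equation has regular
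singularities and rational exponents, and
\item[(c)] we obtain the asymptotics from Hankel's integral.
\end{itemize}
We first recall the objects involved.

\begin{definition}
Write $x=(n,k_1,\dots,k_r)\in\BZ^{r+1}$. For $j=1,\dots,J$ fix a sign
$\epsilon_j=\pm1$ and a function $A_j(x)=\ell_j(x)+b_j$, where $\ell_j$ is a
linear form with integer coefficients and $b_j\in\BZ$. Put
$$
t(x)=\prod_{j=1}^J A_j(x)!^{\epsilon_j}\quad\text{if all } A_j(x)\ge0,
\qquad t(x)=0\quad\text{otherwise.}
$$
Assume that for each $n\in\BN$ only finitely many $t(n,k)$ are nonzero, and that
\begin{equation}
\label{eq.balance}
\sum_{j=1}^J\epsilon_j\ell_j=0 .
\end{equation}
Given $C_0,\dots,C_r\in\overline\BQ$, we call
$a_n=\sum_k C_0^nC_1^{k_1}\cdots C_r^{k_r}\,t(n,k)$, summed over the support
of $t$, a {\em balanced multisum sequence}.
\end{definition}

The constants $b_j$ are unrestricted, so this includes the definition of
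\cite{Ga1}. Sums of products and quotients of binomial coefficients are the
typical examples.

\begin{definition}
\label{def.nilsson}
A sequence $(a_n)$ is of {\em Nilsson type} if there is a finite set $\Lambda$
of nonzero algebraic numbers such that for large $n$
\begin{equation}
\label{eq.nilsson}
a_n=\sum_{\lambda\in\Lambda}\lambda^{-n}I_\lambda(n),
\qquad
I_\lambda(n)\sim\sum_{\alpha,\beta}n^{\alpha}(\log n)^{\beta}
f_{\lambda,\alpha,\beta}\!\left(\frac1n\right).
\end{equation}
Here $\sim$ is an asymptotic expansion in the sense of Poincar\'e, $(\alpha,\beta)$
runs over a finite subset of $\BQ\times\BN$, and each power series
$f_{\lambda,\alpha,\beta}$ is {\em Gevrey-1}: its $m$th coefficient is
$O(C^mm!)$ for some $C$.
\end{definition}

This is a strong reading of the expansion in \cite{Ga1}, as it accounts for
every growth rate and not just the dominant ones. Remark \ref{rem.dominant}
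recovers the formulation of \cite{Ga2}.

\begin{theorem}[Garoufalidis \cite{Ga1}]
\label{thm.1}
Balanced multisum sequences are of Nilsson type.
\end{theorem}

\subsection{Nilpotent operators}

Let $K$ be a number field and $\theta=z\,d/dz$. A rational function over $K$ can
be reduced modulo almost all (that is, all but finitely many) primes $\fp$ of
$K$. We write $p$ for the rational prime below $\fp$. Differential operators are
elements of a skew polynomial ring and are not identified with their action on
functions. Thus $\theta^p-\theta$ is a nonzero operator in characteristic $p$.

\begin{definition}
\label{def.nilp}
A monic operator $L\in K(z)[\theta]$ is {\em nilpotent} if, for almost all
$\fp$, its reduction modulo $\fp$ is a right factor of a power of
$\theta^p-\theta$. We use the same word when the coefficients of $L$ depend
rationally on further variables that commute with $\theta$.
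\end{definition}

This is the classical condition that almost all $p$-curvatures be nilpotent. It
persists when $K$ is enlarged. Theorem \ref{thm.1} will follow from the next
statement.

\begin{theorem}
\label{thm.2}
The generating series $G(z)=\sum_{n\ge0}a_nz^n$ of a balanced multisum sequence
is annihilated by a nilpotent operator.
\end{theorem}

The mechanism can be seen for $t(n)=(2n)!/n!^2$. Shifting by a prime $p$ gives
$$
\big((n+1)\cdots(n+p)\big)^2\,t(n+p)=(2n+1)\cdots(2n+2p)\,t(n).
$$
The product of $p$ consecutive shifts of $y$ is $y^p-y$ modulo $p$. Hence the
differential operator that expresses this recursion is congruent to
$(z^{-p}-4)(\theta^p-\theta)^2$. For a multisum we do the same computation in
$r+1$ variables, treating $C_1,\dots,C_r$ as indeterminates, and we specialize
them at the end.

\subsection{Two consequences}

Recall that a power series with algebraic coefficients $a_n$ is a {\em
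$G$-function} if it satisfies a nonzero linear differential equation over
$\overline\BQ(z)$, and if the conjugates of $a_n$ and the common denominator of
$a_0,\dots,a_n$ grow at most exponentially. The remaining main results of
\cite{Ga1} also follow from Theorem \ref{thm.2}.

\begin{theorem}[Garoufalidis \cite{Ga1}]
\label{thm.3}
{\rm (a)} A balanced multisum sequence has a $G$-function as its generating
series.

\noindent
{\rm (b)} The holonomic sequence with $a_0=0$, $a_1=1$ and
\begin{equation}
\label{eq.counter}
(2n+1)a_{n+2}-(7n+11)a_{n+1}+(2n+1)a_n=0
\end{equation}
is not a balanced multisum sequence.
\end{theorem}

\subsection{Earlier work}

The proof in \cite{Ga1} first shows that $G$ is a $G$-function, using the theorem
of Wilf--Zeilberger \cite{WZ} and a bound on denominators. It then invokes the
theorems of Chudnovsky, Katz and Andr\'e \cite{CC,Ka,An}. The deep step is the
Chudnovskys' theorem, proved with Pad\'e approximation and a zero estimate, which
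together with \cite{Ga1} implies Theorem \ref{thm.2}. For sums of products of
binomial coefficients there is also a geometric route. The series $G$ is then the
diagonal of a rational function (see \cite{BLS} and also \cite{Ga3}), and one may
appeal to the regularity and monodromy theorems for Gauss--Manin connections.

We use none of these results. The proof of Theorem \ref{thm.1} quotes only
textbook facts: the Nullstellensatz, the simple pole of a Dedekind zeta function,
the local theory of a regular singular point, and standard formulas for the Gamma
function.

Several ingredients are classical. The operators of Section \ref{sub.horn} are
of the kind introduced by Horn \cite{Hor}. The dimension count in Lemma
\ref{lem.null} is the Horn--Kapranov parametrization of their singular locus; see
\cite{Kap,PST}. Proposition \ref{prop.katz} is a theorem of Katz
\cite[Thm.13.0]{Ka}, and our proof is in the spirit of the elementary treatments
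by Honda and Dwork \cite{Hon,DGS}. Gauss's lemma for differential operators is a
standard device. So is the use of $\theta^p-\theta$ as a cotangent coordinate in
characteristic $p$; see \cite{Ko,BCS}. Section \ref{sub.thm1} is the contour
argument of \cite{Ju,Ga2}, and the denominator bound and the exponents in Section
\ref{sub.thm3} are essentially those of \cite{Ga1}. Our contribution is the
direct proof of Theorem \ref{thm.2}, in which the single identity
\eqref{eq.null} gives both the differential equation and its nilpotence. We have
not seen this argument elsewhere.

\section{Proofs}

\subsection{The recursions of the term}
\label{sub.horn}

Multiplying $t$ by $n!/n!$, we may assume that it vanishes for $n<0$. A factor
$0^{y}$, with $y$ one of $n,k_1,\dots,k_r$, restricts the sum to $y=0$ and can be
replaced by the balanced factor $1/(y!\,(-y)!)$. So we may also assume that all
$C_i\ne0$. In Sections \ref{sub.horn} and \ref{sub.generic} we write
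$z=(z_0,\dots,z_r)$, $\theta_i=z_i\,\partial/\partial z_i$,
$\theta=(\theta_0,\dots,\theta_r)$ and $E=\BQ(z)$. We study the formal series
$$
F=\sum_{x\in\BZ^{r+1}}t(x)z^x\ \in\ \BQ[z_1^{\pm1},\dots,z_r^{\pm1}][[z_0]].
$$

For $m\in\BZ$, let $[y]_m$ be the product of the $|m|$ factors $y+i$ with
$\min(0,m)<i\le\max(0,m)$. If $y$ and $y+m$ are nonnegative integers, then
$(y+m)!=y!\,[y]_m^{\sgn m}$. If they are integers and exactly one is negative,
then $[y]_m=0$. For $v\in\BZ^{r+1}$, put $m_j=\ell_j(v)$ and
$$
P_v(x)=\prod_j[A_j(x)]_{m_j}^{2},\qquad
Q_v(x)=\prod_j[A_j(x)]_{m_j}^{2+\epsilon_j\sgn m_j},\qquad
H_v=P_v(\theta)z^{-v}-Q_v(\theta).
$$
The exponent $2$ makes every bracket divide both $P_v$ and $Q_v$, which will
dispose of the boundary of the support. Finally, for $\xi=(\xi_0,\dots,\xi_r)$ put
$$
\sigma_v(z,\xi)=z^{-v}\prod_j\ell_j(\xi)^{2|m_j|}
-\prod_j\ell_j(\xi)^{2|m_j|+\epsilon_jm_j}.
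$$
By \eqref{eq.balance}, $\sigma_v$ is homogeneous in $\xi$ of degree
$2\sum_j|m_j|$. It is the top order part of $H_v$.

\begin{lemma}
\label{lem.horn}
For every $v$ we have $H_vF=0$. For every prime $p$ we have
\begin{equation}
\label{eq.frob}
H_{pv}\equiv\sigma_v(z^p,\psi)\pmod p,
\end{equation}
where $z^p=(z_0^p,\dots,z_r^p)$, $\psi=(\psi_0,\dots,\psi_r)$ and
$\psi_i=\theta_i^p-\theta_i$.
\end{lemma}

\begin{proof}
The first claim says that $P_v(x)t(x+v)=Q_v(x)t(x)$ for all $x\in\BZ^{r+1}$. If
both $x$ and $x+v$ lie in the support of $t$, this is the formula for $(y+m)!$
above. If neither does, both sides vanish. If exactly one does, then some
$[A_j(x)]_{m_j}$ is zero, and $P_v(x)=Q_v(x)=0$.

Modulo $p$ we have $[y]_{pm}\equiv(y^p-y)^{|m|}$ and
$A_j(\theta)^p-A_j(\theta)\equiv\ell_j(\psi)$, and $z^{-pv}$ commutes with the
$\theta_i$. This gives \eqref{eq.frob}.
\end{proof}

\begin{lemma}
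\label{lem.null}
There are $N\ge1$ and homogeneous polynomials $h_{iv}\in E[\xi]$, of degree
$N-\deg\sigma_v$ and almost all zero, such that
\begin{equation}
\label{eq.null}
\xi_i^N=\sum_vh_{iv}(z,\xi)\,\sigma_v(z,\xi)\qquad(i=0,\dots,r).
\end{equation}
\end{lemma}

\begin{proof}
By the Nullstellensatz, it suffices to show that the $\sigma_v$ have no common
zero $\xi\ne0$ over an algebraic closure $\overline E$. Suppose that $\xi$ is one,
and let $S=\{j\mid\ell_j(\xi)=0\}$. Choose a basis $v_1,\dots,v_q\in\BZ^{r+1}$ of
the subspace of $\BQ^{r+1}$ on which all $\ell_j$ with $j\in S$ vanish. Then
$\xi=\sum c_iv_i$ with $c_i\in\overline E$. After reordering the $v_i$ and
rescaling $\xi$, we may assume that $c_1=1$. The forms $\ell_j$ with $j\in S$ occur
in $\sigma_{v_i}$ with exponent zero, so $\sigma_{v_i}(z,\xi)=0$ gives
$$
z^{-v_i}=\prod_{j\notin S}\ell_j(\xi)^{\epsilon_j\ell_j(v_i)}
\ \in\ \BQ(c_2,\dots,c_q)\qquad(i=1,\dots,q).
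$$
The $q$ monomials on the left are algebraically independent over $\BQ$, so they
cannot lie in a field generated by $q-1$ elements.
\end{proof}

\subsection{A nilpotent operator for $F$}
\label{sub.generic}

We now use \eqref{eq.null} twice, first with $\xi=\theta$ and then with $\xi=\psi$.

\begin{proposition}
\label{prop.generic}
There is a nilpotent operator $L\in E[\theta_0]$ with $LF=0$.
\end{proposition}

\begin{proof}
If $F=0$, take $L=\theta_0$. Otherwise, let $V$ be the $E$-span of the derivatives
$\theta^\mu F$, $\mu\in\BN^{r+1}$, inside the field $\BQ(z_1,\dots,z_r)((z_0))$.
By \eqref{eq.null}, the operator $\theta_i^N-\sum_vh_{iv}(z,\theta)H_v$ has order
less than $N$. As $H_vF=0$, every $\theta^\mu F$ with some $\mu_i\ge N$ is an
$E$-linear combination of derivatives of lower total order. Hence $V$ has finite
dimension.

Let $L\in E[\theta_0]$ be the monic operator of least order $d$ with $LF=0$. The
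elements $e_i=\theta_0^iF$ for $0\le i<d$ are linearly independent. Extend them to
a basis $(e_j)$ of $V$.

For a prime $p$, let $R\subset E$ be the ring of quotients $f/g$ with
$f,g\in\BZ[z]$ and $g\not\equiv0\pmod p$. It is stable under the $\theta_i$ and
under $z\mapsto z^p$, and $R/pR=\BF_p(z)$. For almost all $p$, the ring $R$
contains the coefficients of $L$, those of the $h_{0v}$, and the coordinates of
all $\theta_ie_j$ in our basis. Fix such a $p$. Then $\cM=\bigoplus_jRe_j$ contains
$F$ and is stable under the ring of operators $R[\theta]$.

The elements $z_i^p$ and $\psi_i$ are central in $\BF_p(z)[\theta]$. For $\psi_i$,
this holds because $\theta_iz_i=z_i(\theta_i+1)$ and $y^p-y$ is invariant under
$y\mapsto y+1$. We may therefore reduce \eqref{eq.null} modulo $p$ and substitute
$(z^p,\psi)$ for $(z,\xi)$. With \eqref{eq.frob}, this yields
$$
\psi_0^N=\sum_vh_{0v}(z^p,\psi)H_{pv}+pU\qquad\text{for some }U\in R[\theta].
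$$
Since $H_{pv}F=0$, we get $\psi_0^NF=pUF\in p\cM$. Now divide by the monic
operator $L$ in $R[\theta_0]$:
$$
\psi_0^N=BL+\sum_{i<d}\rho_i\theta_0^i,\qquad\rho_i\in R.
$$
Applying this to $F$ gives $\sum_{i<d}\rho_ie_i\in p\cM$, so every $\rho_i$ lies
in $pR$. Thus $(\theta_0^p-\theta_0)^N\equiv BL\pmod p$.
\end{proof}

\subsection{Gauss's lemma and the proof of Theorem \ref{thm.2}}

Let $\lambda\in K$ and $\delta=(z_0-\lambda)\,\partial/\partial z_0$. Definition
\ref{def.nilp} makes sense with $\delta$ in place of $\theta$. It also makes sense
for a monic element of the commutative polynomial ring $K[\delta]$.

\begin{lemma}
\label{lem.gauss}
Let $L\in K(z_0,\dots,z_s)[\delta]$ be nilpotent. Let $c\in K$, with $c=\lambda$ if
$s=0$. Then no coefficient of $L$ has a pole along $z_s=c$, and $L|_{z_s=c}$ is
nilpotent.
\end{lemma}

\begin{proof}
Put $\pi=z_s-c$. Write each nonzero coefficient of $L$ as $\pi^\nu f/g$, where the
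polynomials $f$ and $g$ do not vanish identically on $\pi=0$. For almost all $\fp$
the same is true of their reductions. For these $\fp$, reduction preserves the
order $\nu$, and if $\nu\ge0$ it commutes with setting $\pi=0$. So it suffices to
argue over the residue field $\BF$ of such a prime, where we have
$$
(\delta^p-\delta)^N=BL
$$
for some $N$ and some monic $B$.

Let $\cO$ be the localization of $\BF[z_0,\dots,z_s]$ at $(\pi)$. It is stable
under $\delta$. As operators, $\delta\pi=\pi\delta$ if $s>0$, and
$\delta\pi=\pi(\delta+1)$ if $s=0$. Hence $\pi\cO[\delta]=\cO[\delta]\pi$ is a
two-sided ideal of $\cO[\delta]$. The quotient $(\cO/\pi\cO)[\delta]$ has no zero
divisors, because $\cO/\pi\cO$ is a field and orders add under multiplication.

Take the least $a,b\ge0$ such that $\pi^aB$ and $L\pi^b$ lie in $\cO[\delta]$.
Both have nonzero image in the quotient, by minimality if the exponent is
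positive and by monicity if it is zero. So their product
$\pi^a(\delta^p-\delta)^N\pi^b$ has nonzero image, which forces $a=b=0$. Thus
$B,L\in\cO[\delta]$, and we may set $\pi=0$ in the factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Let $K=\BQ(C_0,\dots,C_r)$. Start from the operator $L$ of Proposition
\ref{prop.generic}, and set $z_s=C_s$ for $s=r,r-1,\dots,1$ in turn. By Lemma
\ref{lem.gauss} with $\lambda=0$, each step is defined and gives a nilpotent
operator.

The equation $LF=0$ survives each step. Indeed, the coefficients of $L$ have a
common denominator that does not vanish identically on $z_s=C_s$. Clearing it
gives an identity in $K[z_1^{\pm1},\dots,z_s^{\pm1}][[z_0]]$, in which we may
substitute $z_s=C_s$.

Finally, the substitution $z_0=C_0z$ turns $\theta_0$ into $z\,d/dz$, preserves
nilpotence, and turns $F(z_0,C_1,\dots,C_r)$ into $G(z)$.
\end{proof}

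\subsection{The exponents of a nilpotent operator}

From now on $z$ is a single variable and $\theta=z\,d/dz$. One more application
of Lemma \ref{lem.gauss} describes the singularities.

\begin{proposition}[Katz]
\label{prop.katz}
Every singular point of a nilpotent operator $L\in K(z)[\theta]$, including
$\infty$, is regular and has rational exponents.
\end{proposition}

\begin{proof}
The finite singular points are algebraic. Let $\lambda$ be one, and enlarge $K$ to
contain it. Put $\delta=(z-\lambda)\,d/dz$ and $w=(z-\lambda)/z$. If $L$ has order
$d$, then $M=w^dL$ is monic in $\delta$. In characteristic $p$,
$$
\delta^p-\delta=\delta(\delta-1)\cdots(\delta-p+1)=(z-\lambda)^p(d/dz)^p .
$$
Comparing with the case $\lambda=0$ gives $\delta^p-\delta=w^p(\theta^p-\theta)$.
Since $w^p$ is central, $M$ is nilpotent.

By Lemma \ref{lem.gauss}, the coefficients of $M$ have no pole at $\lambda$. This
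is Fuchs's criterion for a regular singularity. By the same lemma, the indicial
polynomial $M|_{z=\lambda}\in K[\delta]$ divides a power of $\delta^p-\delta$ modulo
almost all $\fp$. Let $\alpha$ be one of its roots, and enlarge $K$ to contain it.
Then $\alpha^p\equiv\alpha\pmod\fp$ for almost all $\fp$.

It follows that $\alpha\in\BQ$, by a theorem of Kronecker whose proof we recall.
Almost all rational primes split completely in $\BQ(\alpha)$. So the Dedekind zeta
function of this field equals $\zeta^{[\BQ(\alpha):\BQ]}$ up to finitely many Euler
factors. It has a simple pole at $1$, hence $[\BQ(\alpha):\BQ]=1$.

The substitution $z\mapsto1/z$ changes the signs of $\theta$ and of
$\theta^p-\theta$. It therefore reduces the point $\infty$ to the point $0$.
\end{proof}

\subsection{Hankel's integral and the proof of Theorem \ref{thm.1}}
\label{sub.thm1}

We use two facts about a regular singular point $\lambda$; see \cite[Ch.4]{CL}.
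First, formal power series solutions at $\lambda$ converge. Second, every solution
near $\lambda$ is a finite sum of terms
$(z-\lambda)^\alpha(\log(z-\lambda))^\beta h(z)$, where $\alpha$ is an exponent,
$\beta\in\BN$, and $h$ is holomorphic at $\lambda$.

\begin{proof}[Proof of Theorem \ref{thm.1}]
Let $L$ be given by Theorem \ref{thm.2}, and let $\Lambda\subset\overline\BQ$ be the
set of nonzero poles of its coefficients. By Proposition \ref{prop.katz}, $G$
converges near $0$. Thus $g(u)=G(e^{-u})$ is holomorphic and $2\pi i$-periodic when
$\Re u$ is large, and for large $c$
$$
a_n=\frac1{2\pi i}\int_{c-i\pi}^{c+i\pi}g(u)e^{nu}\,du .
$$

Cut the plane along half-lines that start at the points $u$ with
$e^{-u}\in\Lambda$ and have a common direction $\eta$, where $|\eta|=1$ and
$\Re\eta<0$. For all but countably many $\eta$ the cuts are disjoint; fix such an
$\eta$. The differential equation continues $g$ to a periodic function on the cut
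plane, which is simply connected. As $\infty$ is a regular singularity, the
coefficients of $L$ are bounded for large $|z|$. Gronwall's inequality along the
lines of direction $\eta$ then gives $g(u)=O(e^{\kappa|\Re u|})$ as
$\Re u\to-\infty$, for some $\kappa$, uniformly up to the cuts.

For $n>\kappa$ we may therefore push the contour, a circle on the cylinder
$\BC/2\pi i\BZ$, to the far left. Choose $u_\lambda$ with $e^{-u_\lambda}=\lambda$.
We obtain
$$
a_n=\sum_{\lambda\in\Lambda}\lambda^{-n}I_\lambda(n),\qquad
I_\lambda(n)=\frac1{2\pi i}\int_{\cH}g(u_\lambda+u)e^{nu}\,du,
$$
where $\cH$ comes from $\eta\infty$ along one side of the cut, circles $0$
counterclockwise, and returns along the other side.

Fix $\lambda$. Since $\lambda e^{-u}-\lambda$ has a simple zero at $u=0$,
Proposition \ref{prop.katz} gives a convergent local expansion
\begin{equation}
\label{eq.local}
g(u_\lambda+u)=\sum_{\alpha,\beta}\sum_{m\ge0}
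h_{\alpha,\beta,m}\,u^{\alpha+m}(\log u)^\beta,
\qquad h_{\alpha,\beta,m}=O(C^m).
\end{equation}
Here $(\alpha,\beta)$ runs over a finite subset of $\BQ\times\BN$, and $\log u$ is
real for $u>0$. Hankel's formula states that
$$
\frac1{2\pi i}\int_{\cH}u^\tau e^{nu}\,du=\gamma(\tau)\,n^{-\tau-1},
\qquad
\gamma(\tau)=\frac1{\Gamma(-\tau)}=-\frac{\sin\pi\tau}{\pi}\,\Gamma(\tau+1).
$$
Each differentiation in $\tau$ inserts a factor $\log u$ in the integrand.

Given $M\ge1$, subtract from $g(u_\lambda+u)$ the finitely many terms of
\eqref{eq.local} with $\alpha+m\le M$. The remainder is $O(|u|^Me^{\kappa'|u|})$ near
$0$ and on both sides of the cut, for some $\kappa'$. Collapsing $\cH$ onto the cut
shows that it contributes $O(n^{-M-1})$ to $I_\lambda(n)$. Hence
\begin{equation}
\label{eq.expansion}
I_\lambda(n)\sim\sum_{\alpha,\beta}\sum_{m\ge0}h_{\alpha,\beta,m}\,
\frac{\partial^\beta}{\partial\tau^\beta}
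\Big(\gamma(\tau)\,n^{-\tau-1}\Big)\Big|_{\tau=\alpha+m}.
\end{equation}

By Leibniz's rule, this is a finite sum of expressions
$n^{-\alpha-1}(\log n)^bf(1/n)$, in which the $m$th coefficient of $f$ is a fixed
multiple of $h_{\alpha,\beta,m}\gamma^{(\beta-b)}(\alpha+m)$. We have
$|\Gamma(\tau+1)|\le\Gamma(\Re\tau+1)$ for $\Re\tau>-1$. So $\gamma$ is $O(C^mm!)$ on
the unit disc about $\alpha+m$. By Cauchy's estimate, each fixed derivative of
$\gamma$ at the center obeys a bound of the same form. Thus every $f$ is Gevrey-1.
\end{proof}

\begin{remark}
\label{rem.dominant}
The zeros of $\gamma$ are simple and lie at $\tau=0,1,2,\dots$. So, for a polynomial
$q\ne0$, the term $u^\tau q(\log u)$ contributes zero to \eqref{eq.expansion} only
if $\tau\in\BN$ and $q$ is constant. The expansion of $I_\lambda$ therefore vanishes
only if $g$ is holomorphic at $u_\lambda$, and then $I_\lambda=0$. Discard these
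$\lambda$. If none remain, then $a_n=0$ for large $n$. Otherwise those of least
modulus give a nonzero expansion of $a_n$ in the sense of \cite[Sec.1]{Ga2}.
\end{remark}

\subsection{Proof of Theorem \ref{thm.3}}
\label{sub.thm3}

(a) Theorem \ref{thm.2} supplies the differential equation. The $a_n$ lie in a
number field, and each of the finitely many conjugate sequences is a balanced
multisum. By Theorem \ref{thm.1}, they grow at most exponentially. It remains to
bound the denominators.

On the support of $t$ we have $|k|=O(n+1)$. Otherwise a limit of vectors $k/|k|$
would be a nonzero solution of the inequalities $\ell_j(0,k)\ge0$. These would then
have a nonzero integer solution, and adding its multiples to a point of the
support would contradict the finiteness assumption. So there is an integer
$\kappa$ such that $0\le A_j(x)\le\kappa(n+1)$ at all points $x$ of the support
whose first coordinate is at most $n$. At such a point, Legendre's formula gives
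$$
\ord_pt(x)=\sum_{i\ge1}\sum_j\epsilon_j
\left\lfloor\frac{A_j(x)}{p^i}\right\rfloor .
$$
The inner sum vanishes for $p^i>\kappa(n+1)$. By \eqref{eq.balance}, it is always at
least $-c$, where $c=J+\sum_j|b_j|$. Hence $\lcm(1,\dots,\kappa(n+1))^c$ is a common
denominator of these $t(x)$, and it is $e^{O(n)}$ by Chebyshev's bound. The powers
of the $C_i$ that occur have exponents $O(n+1)$, so they too have a common
denominator of size $e^{O(n)}$.

(b) The recursion \eqref{eq.counter} and its initial values give
$$
MG=-z,\qquad M=z(2z^2-7z+2)\frac{d}{dz}+z^2-4z-3 .
$$
The nonzero finite singular points of $M$ are $(7\pm\sqrt{33})/4$, with the
irrational exponents $-1\pm15/(2\sqrt{33})$.

Suppose that $(a_n)$ is a balanced multisum, and let $L$ be given by Theorem
\ref{thm.2}. Write $L=BM+\rho$ with $\rho\in\overline\BQ(z)$. If $\rho=0$, the
exponents of $M$ are exponents of $L$, contrary to Proposition \ref{prop.katz}. So
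$\rho\ne0$. Then $0=LG=\rho G-B(z)$, where $B(z)$ is the result of applying $B$ to
the function $z$, and $G$ is rational.

Since $MG=-z$, a finite pole of $G$ must be a singular point of $M$ whose exponent
is a negative integer. The two points above are thus excluded, and $G$ has no pole
at $0$. So $G$ is a polynomial. Running \eqref{eq.counter} backwards now gives
$a_1=0$, a contradiction.
\qed

\section{Further discussion}

In the proof of Theorems \ref{thm.1} and \ref{thm.2}, the balance condition enters
once: it makes $\sigma_v$ homogeneous. It cannot be dropped, as $a_n=1/n!$ shows.

Two other features of the argument deserve comment. First, we shift by all vectors
$v$. The usual Horn system has only the coordinate shifts, and its symbols may have
a common nonzero root for every $z$; see \cite[Sec.2]{PST}. Second, Lemma
\ref{lem.null} needs the $z_i$ to be independent, whereas singular points may collide
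when $z_1,\dots,z_r$ take the values $C_1,\dots,C_r$. Lemma \ref{lem.gauss} carries
nilpotence through such a collision without any analysis of its geometry.

For the same reason, the proof says nothing about which rational numbers occur as
exponents. This suggests the following problem.

\begin{question}
Is there a simple explicit bound, in terms of the forms $\ell_j$ alone, for the
denominators of the exponents $\alpha$ in \eqref{eq.nilsson}?
\end{question}

\end{document}
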